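# Persuading Voters with Unknown Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a sender who discloses information in order to win a two-candidate district-based election, and who does not know the voters' preferences. The preferences may be arbitrarily correlated, may change adversarially between elections, and may carry information about the state of nature. The known efficient algorithms for such elections need the preferences as input, and under uncertainty even private signaling is inapproximable. We show that the two relaxations already used for known voters, a small incentive slack and a small vote margin, suffice for unknown voters under private, semi-public, and public signaling. A polynomial-time sender who sees only the ballots comes within any constant of the best signaling scheme in hindsight, after a number of elections that does not depend on the number of voters. When the types carry no information and either the number of states or, under private signaling, the number of types per voter is fixed, we obtain sublinear regret and an additive FPTAS. When some known belief convinces each voter whatever her type, private signaling admits an additive PTAS with neither relaxation. What does obstruct the sender is the voters' own information. If each voter holds $b$ bits about the state, the exponent of our running time is $O(2^b)$, and we prove that this dependence is essentially optimal under the Satisfiability Hypothesis.

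## 1 Introduction

A campaign has to decide what to tell the voters without knowing what they want. Their preferences are private, they move together, and they change between elections. Since the strategic use of information is a concern for democracy, it matters whether this ignorance protects an election from manipulation.

Bayesian persuasion (Kamenica and Gentzkow 2011) models the manipulator as a *sender* who commits to a rule for disclosing a state of nature. Castiglioni and Gatti (2021) study it in district-based elections, with one channel per voter (*private* signaling), one per district (*semi-public*), or one for everybody (*public*). They solve the private problem exactly. For the other two they give approximation schemes, provided that nearly indifferent voters side with the sender and the winning thresholds are slightly lowered. All their algorithms take every voter's utility as input, and they leave uncertain preferences open.

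Later work gave a negative answer. With uncertain types, private signaling for a threshold objective cannot be approximated within any constant factor, even when the distribution of the types is known (Castiglioni et al. 2021). We therefore ask: *can a sender who knows nothing about the voters efficiently learn to manipulate an election, under the relaxations that are granted to a sender who knows everything?*

**Original Contributions.** The answer is yes. We give one polynomial-time algorithm for the three forms of signaling. Its regret over $T$ elections is shown below, where $\Theta$ is the set of states, $\eta>0$ is any constant, and $\log_2 L$ bounds the number of bits that a voter's type reveals about the state. The benchmark is always the best fixed scheme for exactly rational voters and the exact voting rule. No bound depends on the number of voters, districts, or type profiles.

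| Setting | Relaxations | Types observed | Only ballots observed |
|---|---|---|---|
| General (Theorem 2) | slack, margin | $\eta T+O(\sqrt{TL\log\lvert\Theta\rvert})$ | $\eta T+\lvert\Theta\rvert^{O(L)}\sqrt T$ |
| Fixed number of states (Theorem 3) | slack, margin | $O(\sqrt{T\log T})$ | $O(T^{1-c})$ |
| Private, fixed number of types (Theorem 3) | margin | $O(\sqrt{T\log T})$ | $O(\sqrt{\lvert\Theta\rvert}\,T^{1-c})$ |
| Private, convincible voters (Theorem 4) | none | $\eta T+O(\sqrt{T\log\lvert\Theta\rvert})$ | $\eta T+\lvert\Theta\rvert^{O(1)}\sqrt T$ |

In the last three rows the types are independent of the state. Each row also gives an additive approximation scheme for an arbitrary joint distribution of the types, from samples alone.

The main difficulty is correlating the signals of different channels, which under uncertainty contains maximum cut. We overcome it with a result that holds beyond elections, for every utility obtained by nesting monotone Lipschitz functions of weighted averages to constant depth (Theorem 1). The sender draws a small random *panel* of channels and correlates the other signals through the panel's signals. His utility is not concave in such a scheme. However, the difference between the panel's forecast and the actual count yields a linear function, estimable from the ballots, that nearly underestimates the current scheme and nearly overestimates any fixed competitor.

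Finally, we prove two limits. In general the margin cannot be dropped, even with two states (Proposition 1). Moreover, if the voters are well informed, it is NP-hard to tell an almost certain victory from an almost certain defeat despite both relaxations, and the exponent $O(L)$ is essentially optimal (Theorem 5).

**Related Works.** Alonso and Câmara (2016) study the public persuasion of voters, and Arieli and Babichenko (2019) the private one. With known preferences, private signaling is tractable and public signaling is not (Dughmi and Xu 2017; Castiglioni, Celli, and Gatti 2020). The relaxed public problem is solved with sparse posteriors (Cheng et al. 2015; Xu 2020; Castiglioni and Gatti 2021), following Lipton, Markakis, and Mehta (2003). Sparse posteriors make each channel small, but leave exponentially many signal profiles.

Castiglioni et al. (2020) introduce online persuasion with adversarial types. The work closest to ours is Castiglioni et al. (2021). Besides the hardness result above, they obtain an efficient $(1-1/e)$ guarantee for submodular utilities, with a fixed number of types per receiver and with the types observed. Majority is not submodular. Bernasconi et al. (2023) obtain sublinear regret from actions alone when the possible type profiles are known in advance, but the hardness result rules out an efficient implementation for majority. Castiglioni, Marchesi, and Gatti (2022) regain tractability by having the receivers report their types, which we do not require. For a single receiver with outside information, see Hossain et al. (2024) on hardness and Vurankaya and Topcu (2026) on learning in exponential time.

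Our proofs borrow several ideas. Enumerating the choices on a random sample is due to Arora, Karger, and Karpinski (1999), and conditioning before independent rounding appears in Barak, Raghavendra, and Steurer (2011). Linear surrogates for non-concave online problems are studied by Pedramfar and Aggarwal (2024), and our estimates are importance-weighted as in Auer et al. (2002). Other sources are credited where they are used.

## 2 Problem Formulation

**District-based Elections.** There are two candidates $c_0,c_1$, and the sender supports $c_0$. The set $R$ of voters is partitioned into districts $R^d$, $d\in D$. Let $K_d=\lceil |R^d|/2\rceil$ and $K_D=\lceil|D|/2\rceil$. We use the three rules of Castiglioni and Gatti (2021), each equal to $1$ if $c_0$ wins and to $0$ otherwise.

- Under $\mathcal W$, candidate $c_0$ needs $K_d$ votes to carry district $d$, and $K_D$ districts to win.
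- Under $\mathcal W_\delta$, the first threshold is lowered to $\lceil(1-\delta)K_d\rceil$.
- Under $\mathcal W_{\delta\delta}$, the second is also lowered, to $\lceil(1-\delta)K_D\rceil$.

**Bayesian Persuasion with Types.** The state $\theta$ is drawn from a known prior $\mu$ with full support on a finite set $\Theta$, $|\Theta|\ge2$. An *electorate* $E$ specifies, for each $\theta$, a finitely supported distribution $E_\theta$ over type profiles $\mathbf t=(t_r)_{r\in R}$. Voter $r$ knows her type $t_r$. Her net utility from voting for $c_0$ is $u_r(t_r,\theta)\in[-1,1]$, and $\ell_r(t_r|\theta)$ is the probability of her type in state $\theta$. The *leakage* of $E$ is
$$\max_{r\in R}\ \sum_{t_r}\max_{\theta}\ell_r(t_r|\theta).$$
Its logarithm is the maximal leakage of Issa, Wagner, and Kamath (2020). If each type consists of arbitrary tastes independent of $\theta$ and a further $b$-bit observation, the leakage is at most $2^b$. The electorate is *uninformed* if $E_\theta$ does not depend on $\theta$, and then its leakage is $1$.

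A *channel* is a voter, a district, or all of $R$, according to the form of signaling. A scheme $\phi$ maps each state to a distribution over profiles of signals, one per channel, from finite signal sets. The sender commits to $\phi$ without seeing the types, so signals and types are independent given $\theta$. Suppose that the signal on the channel of $r$, taken alone, induces the posterior $p$. With *slack* $\epsilon\ge0$, voter $r$ votes for $c_0$ when her expected net utility is at least $-\epsilon$, that is, when
$$\sum_\theta p_\theta\,\ell_r(t_r|\theta)\,\big(u_r(t_r,\theta)+\epsilon\big)\ge0. \tag{1}$$
For a rule $\mathcal V$, we write $\mathcal V^\epsilon(\phi,E)$ for the resulting probability of victory.

**Offline and Online Problems.** A *sample* of $E$ consists of one profile drawn from each $E_\theta$, with every type described by its vectors $u_r(t_r,\cdot)$ and $\ell_r(t_r|\cdot)$. If $E$ is uninformed, one profile serves for all states. In the offline problem the sender has access to samples.

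In the online problem, unknown electorates $E^1,\dots,E^T$ are fixed in advance, with $T\ge2$. In round $i$ the sender commits to a scheme $\phi^i$, and an election is held with a fresh state and types drawn from $E^i$. With *full feedback* he then receives a sample of $E^i$, which for an uninformed electorate can be the realized profile. With *partial feedback* he sees only the ballots, in addition to the state and his own signals. His regret is
$$\mathrm{Reg}(\mathcal V,\epsilon)=\sup_\phi\sum_{i=1}^T\mathcal W^0(\phi,E^i)-\mathbb E\sum_{i=1}^T\mathcal V^\epsilon(\phi^i,E^i),$$
where $\phi$ ranges over all schemes of the given form.

**An Example of the Role of Correlation.** With known preferences, the best way to correlate private signals depends only on how often each voter is persuaded. This is no longer true under uncertainty.

**Example 1.** There are two equally likely states $A,B$ and one district with three voters. The third voter always votes for $c_1$. Each of the other two has utility vector $(1/2,-1)$ or $(-1,1/2)$, with equal probability. The sender tells each of them the name of a state, truthfully with probability $2/3$. The message $A$ persuades only the first type, and $B$ only the second.

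Suppose that the two types always coincide. Then identical messages win with probability $1/2$, while messages that are never both false win with probability $1/6$. If the two types always differ, these probabilities become $0$ and $1/3$. The right correlation thus depends on the joint law of the types.

## 3 Panels and Signaling Schemes

This section contains our main tool, which is not specific to elections. All proofs are in the Supplemental Material.

**Aggregation Trees.** Consider a rooted tree of height at most $h$, with an internal root $o$, whose leaves are the channels. The children $j$ of each internal node $v$ have positive weights $w_j$ summing to one. The node also has a nondecreasing $\Lambda$-Lipschitz function $g_v:[0,1]\to[0,1]$, where $\Lambda\ge1$. Let $\pi_v$ be the product of the weights on the path from $o$ to $v$. The $\pi_v$ sum to at most $1$ at each depth.

All channels use a finite signal set $\mathcal Q$, with $|\mathcal Q|\ge2$. A scheme is *admissible* if its marginals $\phi_j(\theta,p)$, the probabilities of sending $p$ on channel $j$ in state $\theta$, lie in an explicitly given nonempty polytope of valid marginals.

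In each round, nature draws $\theta\sim\mu$ and *response functions* $Y_j:\mathcal Q\to[0,1]$, one per channel. Their joint law is arbitrary, may depend on $\theta$ and on the round, and is fixed in advance. A signal profile $\mathbf p$ determines
$$F_j=Y_j(p_j)\ \text{ at leaves},\qquad s_v=\sum_j w_jF_j,\quad F_v=g_v(s_v)\ \text{ at internal nodes},$$
and we write $F=F_o$. Partial feedback reveals the numbers $Y_j(p_j)$. Full feedback provides a draw of the functions $(Y_j)_j$ for each state.

**Theorem 1.** *Fix $h$, $\Lambda$, and $\xi\in(0,1]$. Let $\Phi:\mathbb R\to[0,1]$ be nondecreasing, and let $\Phi$ and the $g_v$ be efficiently computable. For every integer $\lambda\ge1$ there are a number $N=|\mathcal Q|^{O(\lambda)}$ and a randomized algorithm that plays admissible schemes $\phi^i$, in time polynomial in $N$, $T$, and the input size, such that for every admissible $\phi$*
$$\sum_{i=1}^T\Big(\mathbb E^i_{\phi}\,\Phi(F)-\mathbb E^i_{\phi^i}\,\Phi(F+6\xi)\Big)\le O(Te^{-\lambda})+\begin{cases}O\big(\sqrt{T\ln N}\big)&\text{full feedback,}\\ O\big(\sqrt{T|\Theta|N\ln N}\big)&\text{partial feedback.}\end{cases}$$
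*Here $\mathbb E^i$ averages over round $i$ and over the algorithm's randomness. The hidden constants depend only on $h,\Lambda,\xi$.*

For example, taking $\Phi$ to be the identity on $[0,1]$ and $\xi$ small gives any constant average regret for the utility $F$ itself. This covers all monotone anonymous utilities that are Lipschitz in the fraction of persuaded receivers. The rest of the section describes the algorithm.

**Panels.** Set
$$\zeta=\frac{\xi}{h\Lambda^h},\qquad \kappa=\frac{16h^28^h\Lambda^{4h}}{\xi^2},\qquad k_v=\kappa(1+\lambda\pi_v).$$
Split the children of each internal node $v$ into *strata*. A child of weight at least $1/k_v$ forms a stratum alone. The others are grouped greedily into strata of weight less than $2/k_v$, all but at most one of weight at least $1/k_v$. There are at most $k_v+1$ strata.

Before the first round, draw one *representative* from each stratum, independently and proportionally to the weights. Let $\hat w_j$ be the weight of the stratum of $j$ if $j$ is a representative, and $0$ otherwise. Then $\sum_j\hat w_j=1$, $\mathbb E\hat w_j=w_j$, and $\hat w_j\le w_j+2/k_v$. A child that is not a representative has $w_j<1/k_v$.

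The *panel* of a leaf $j$ is $S_j=\{j\}$. The panel $S_v$ of an internal node is the union of the panels of its representatives. Let $A_v$ be the union of the panels of $v$ and its ancestors. Define *forecasts* by
$$\hat F_j=F_j\ \text{ at leaves},\qquad \hat s_v=\sum_j\hat w_j\hat F_j,\quad \hat F_v=g_v(\hat s_v)\ \text{ at internal nodes},$$
and write $\hat F=\hat F_o$. The forecasts at $v$ depend only on the channels in $S_v$. The panels are *accurate* for given leaf values if
$$\sum_{v\text{ internal}}\pi_v|\hat s_v-s_v|\le\frac{\xi}{2\Lambda^h}. \tag{2}$$

**Lemma 1.** *Every $A_v$ has size $O(\lambda)$. For any fixed leaf values, the panels are accurate with probability at least $1-he^{-\lambda}$.*

**Panel Schemes.** Let $X$ be the polytope of all families $x=(x_{\theta,v})$ such that:

- $x_{\theta,v}$ is a probability distribution on $\mathcal Q^{A_v}$;
- for each child $j$ of $v$, the marginal of $x_{\theta,j}$ on $A_v$ is $x_{\theta,v}$;
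- the marginals of the single channels $j$, read from $x_{\theta,j}$, are admissible.

By Lemma 1, each block $x_{\theta,v}$ has at most $N=|\mathcal Q|^{O(\lambda)}$ coordinates. The marginals of an admissible scheme $\phi$ form a point $x^\phi\in X$.

Conversely, each $x\in X$ defines a scheme $\phi_x$. In state $\theta$, it draws the signals on $A_o$ from $x_{\theta,o}$ and then proceeds down the tree. At a child $j$ of $v$, it uses fresh randomness to draw the signals on $A_j\setminus A_v$ from $x_{\theta,j}$, conditioned on the signals on $A_v$. The channels in $A_j\setminus A_v$ lie in the subtree of $j$, so every signal is drawn exactly once. The signals on $A_v$ have law $x_{\theta,v}$, and hence $\phi_x$ is admissible.

**Scores.** After each round the sender compares the forecasts with the count. Let $\mathrm{clip}(y)=\min\{1,\max\{0,y\}\}$. Define, for internal nodes $v$,
$$\sigma_v=\Lambda\,\mathrm{clip}\Big(\frac{\hat s_v-s_v}{\zeta}\Big),\qquad \sigma_*=\frac1\xi\min\Big\{1,\ \exp\Big(\frac\lambda\xi(\hat F-F-5\xi)\Big)\Big\}.$$
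At leaves put $\sigma_v=s_v=\hat s_v=0$. Let $M_o=\sigma_*$, and $M_j=M_v\sigma_v$ for each child $j$ of $v$. The *score* of a node $v$ is
$$Z_v=M_v(\hat F_v-\sigma_v\hat s_v)+\mathbb I[v=o]\Big(\Phi(\hat F+\xi)+\sigma_*(3\xi-\hat F)\Big).$$
Scores can be computed from partial feedback, and $|Z_v|\le B:=1+(3+\Lambda^{h+1})/\xi$. Intuitively, the root is credited with the forecast. When the forecast turns out too optimistic, the root is charged for it and the nodes below are credited for what they delivered.

The total score hardly ever overstates the sender's utility.

**Lemma 2.** *For all leaf values, $\sum_v\pi_vZ_v\le\Phi(F+6\xi)+5e^{-\lambda}/\xi$.*

The next lemma is the crucial one. Although the scores are generated by the current scheme, their conditional means add up to at least the value of any other signal profile.

**Lemma 3.** *Fix $x\in X$, a state $\theta$, and the response functions. Let $z_v(\omega)$ be the expectation of $Z_v$ under $\phi_x$, given that the signals on $A_v$ equal $\omega$. Let $\mathbf p^*$ be a profile for whose leaf values the panels are accurate, and such that $x_{\theta,v}(\mathbf p^*|_{A_v})>0$ for all $v$. If $F^*$ is the value of $F$ at $\mathbf p^*$, then*
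$$\sum_v\pi_v\,z_v(\mathbf p^*|_{A_v})\ge\Phi(F^*).$$

*Proof sketch of Theorem 1.* The numbers $z_v(\omega)$ define a linear function on $X$. Up to $O(e^{-\lambda})$, Lemma 2 shows that its value at the current point is at most the sender's utility. Lemmas 1 and 3 show that its value at $x^\phi$ is at least the utility of $\phi$. It thus suffices to have low regret for linear functions on $X$, whose coefficients can be estimated from the observed scores. We use an entropic regularizer weighted by $\mu_\theta\pi_v$. These weights sum to at most $h+1$, so the number of channels does not enter the regret. ∎

## 4 Persuading Unknown Voters in District-based Elections

An election is a tree of height two, with uniform weights and with value $1$ at the voters who choose $c_0$. We use
$$g_d(s)=\mathrm{clip}\Big(\frac{s|R^d|-(1-\delta)K_d}{\delta K_d}\Big),\qquad g_o(s)=\mathrm{clip}\Big(\frac{s|D|-(1-\delta)K_D}{\delta K_D}\Big).$$
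These functions are $(2/\delta)$-Lipschitz, and
$$\mathcal W=1\ \Rightarrow\ F=1,\qquad\qquad F>0\ \Rightarrow\ \mathcal W_{\delta\delta}=1. \tag{3}$$
For semi-public signaling we treat the districts as leaves. For public signaling we treat the whole election as one leaf, below a dummy root with the identity function.

**Sparse Posteriors for Informed Voters.** Let $\mathcal Q_q$ be the set of posteriors whose entries are multiples of $1/q$, so that $|\mathcal Q_q|\le|\Theta|^q$. A scheme with signals in $\mathcal Q_q$ is *consistent* if each signal equals the posterior it induces:
$$\mu_\theta\,\phi_j(\theta,p)=p_\theta\sum_{\theta'}\mu_{\theta'}\phi_j(\theta',p)\qquad\text{for all }j,\theta,p. \tag{4}$$
These constraints are linear and do not involve the electorate. The next lemma extends the decomposition of Cheng et al. (2015) to voters who have information of their own. As in Dughmi and Xu (2016), the true state is hidden among samples.

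**Lemma 4.** *Let $\epsilon\in(0,1]$ and $q\ge2$. Every scheme $\phi$ can be coupled with a consistent scheme $\hat\phi$ of the same form, with signals in $\mathcal Q_q$, so that the following holds for every electorate of leakage at most $L$ and every voter. The probability that she votes for $c_0$ under $\phi$ with no slack, but not under $\hat\phi$ with slack $\epsilon$, is at most $16L/((q-1)\epsilon^2)$.*

**Learning Private, Semi-public, and Public Schemes.** We can now state our main result. The sender knows only the prior, the districts, and the bound $L$.

**Theorem 2.** *Fix $\epsilon,\delta,\eta\in(0,1)$ and a form of signaling. There is an algorithm running in time $\mathrm{poly}(|R|,|\Theta|^L,T)$ such that, for all electorates of leakage at most $L$,*
$$\mathrm{Reg}(\mathcal W_{\delta\delta},\epsilon)\le\eta T+\begin{cases}O\big(\sqrt{TL\log|\Theta|}\big)&\text{with full feedback,}\\ |\Theta|^{O(L)}\sqrt T&\text{with partial feedback.}\end{cases}$$

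The panel has size $O(\lambda)$ and fails with probability $O(e^{-\lambda})$. When a constant number of signals suffices, we can therefore let $\lambda$ grow as $\log T$ and remove the term $\eta T$.

**Theorem 3.** *Fix $\delta\in(0,1)$, let the electorates be uninformed, and assume one of the following.*

*(a) Both $|\Theta|$ and $\epsilon>0$ are fixed. The form of signaling is arbitrary.*

*(b) Signaling is private, $\epsilon=0$, and each voter has a known list of at most $m$ possible types, with $m$ fixed. Signals recommend a candidate to each type, and an indifferent voter follows the recommendation.*

*Then there is an algorithm running in time $\mathrm{poly}(|R|,|\Theta|,T)$ whose regret $\mathrm{Reg}(\mathcal W_{\delta\delta},\epsilon)$ is $O(\sqrt{T\log T})$ with full feedback, and $O(\sqrt{|\Theta|}\,T^{1-c})$ with partial feedback, for a constant $c>0$.*

Case (b) is the model of Castiglioni et al. (2021). An arbitrarily small constant margin thus takes majority voting from having no constant-factor approximation to having an efficient no-regret algorithm. Since Theorem 1 allows arbitrary weights, Theorems 2 and 3 also hold when districts carry unequal numbers of electoral votes.

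**Removing the Relaxations.** For uninformed electorates, call a channel $j$ *$\rho$-convincible* if the sender knows a belief $a^j$ with two properties. First, $\rho\,a^j_\theta\le\mu_\theta$ for all $\theta$. Second, every possible type of every voter on the channel has expected net utility at least $\rho$ under $a^j$.

For instance, it suffices that in one known state, of prior probability at least $\rho$, everybody prefers $c_0$ by at least $\rho$. The preferences in all other states are arbitrary. A related regularity condition is used by Zu, Iyer, and Xu (2021).

**Theorem 4.** *Fix $\rho,\eta\in(0,1)$. Let the electorates be uninformed and all channels $\rho$-convincible. For private signaling, there is a polynomial-time algorithm whose regret $\mathrm{Reg}(\mathcal W,0)$ satisfies the bounds of Theorem 2 with $L=1$. For every fixed $\delta\in(0,1)$, the same holds for $\mathrm{Reg}(\mathcal W_\delta,0)$ under semi-public signaling.*

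For the offline problem, run the full-feedback algorithm on $T$ independent samples of $E$, and return one of its $T$ schemes uniformly at random. The expected loss is at most $\mathrm{Reg}/T$.

**Corollary 1.** *With the rules and slacks of Theorems 2–4, one can compute from samples a scheme whose expected probability of victory is at least $\sup_\phi\mathcal W^0(\phi,E)-\eta$. In the settings of Theorems 2 and 4 this takes, for fixed $\eta$, $O(L\log|\Theta|)$ samples and time $\mathrm{poly}(|R|,|\Theta|^L)$. In the settings of Theorem 3 it takes $O(\eta^{-2}\log(2/\eta))$ samples and time $\mathrm{poly}(|R|,|\Theta|,1/\eta)$.*

## 5 Limits of Efficient Persuasion

Without convincibility the margin is necessary, even if slack is allowed. For semi-public signaling it is also necessary in the count of the districts, unlike in the case of known preferences.

**Proposition 1.** *There are constants $z,\epsilon_0>0$ such that the following holds for uninformed electorates with two states and four types. It is NP-hard to distinguish whether some private scheme has $\mathcal W^0\ge z$, or every private scheme has $\mathcal W^{\epsilon_0}\le z-\epsilon_0$. The same holds for semi-public schemes, with $\mathcal W_\delta^{\epsilon_0}$ in the second case, for any $\delta\in(0,1)$.*

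Our last result shows that the two relaxations do not help against well-informed voters. The Satisfiability Hypothesis (SH) of Stearns and Hunt (1990) is equivalent to the statement that, for every $c>0$, 3SAT formulas of size $s$ cannot be decided in time $2^{O(s^{1-c})}$ (MIT Hardness Group 2026).

**Theorem 5.** *For every $\gamma\in(0,1/2)$ there is $\epsilon>0$ such that, given an explicit electorate $E$, it is NP-hard to distinguish the following cases:*

- *some public scheme has $\mathcal W^0(\phi,E)\ge1-\gamma$;*
- *every private scheme has $\mathcal W^\epsilon_{\delta\delta}(\phi,E)\le\gamma$, even for $\delta=1/2$.*

*Under SH, for no $c>0$ can they be distinguished in time $|\Theta|^{O(L^{1-c})}$ times a polynomial in the input size, where $L$ is the leakage.*

The same bound holds for randomized algorithms under the randomized form of SH. By Corollary 1 and simulation, randomized time $\mathrm{poly}(|R|,|\Theta|^L)$ suffices to distinguish the two cases. In the worst case, then, each bit of information held by the voters essentially doubles the exponent of the sender's running time.

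## 6 Conclusions and Future Works

Under the relaxations used for known voters, ignorance of the preferences is not a computational barrier to manipulating a district-based election. The number of elections needed to learn a good scheme does not grow with the electorate, even when every voter receives a personal message. Independent information in the hands of the voters, in contrast, is such a barrier.

Our guarantees are additive, whereas those for known voters are multiplicative, and the degrees of our polynomials are far too large for practice. It would be interesting to improve both. Other open directions are more than two candidates, electorates that adapt to the sender's past schemes, and voters who condition on being pivotal.

# Supplemental Material

## A Omitted Proofs on "Panels and Signaling Schemes"

### Proof of Lemma 1

Summing over the representatives $j$ of $v$ gives
$$\sum_j(1+\lambda\pi_j)\le k_v+1+\lambda\pi_v=(\kappa+1)(1+\lambda\pi_v).$$
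By induction on the height, $|S_v|\le(\kappa+1)^h(1+\lambda\pi_v)$. Hence $|A_v|\le(h+1)(\kappa+1)^h(1+\lambda)$.

Now fix the leaf values, and with them all $F_v$. For internal $v$ let $e_v=|\sum_j(\hat w_j-w_j)F_j|$. Then
$$|\hat s_v-s_v|\le e_v+\Lambda\sum_{j\text{ internal}}\hat w_j|\hat s_j-s_j|.$$
Let $\tilde\pi_v$ be the product of the numbers $w_j+\hat w_j$ on the path from $o$ to $v$. Unroll the recursion inside the left side of (2). Apart from powers of $\Lambda$, the coefficient of $e_v$ is a sum of products that use $w$ on an initial part of this path and $\hat w$ on the rest. These are distinct terms in the expansion of $\tilde\pi_v$. Therefore
$$\sum_{v\text{ internal}}\pi_v|\hat s_v-s_v|\le\Lambda^h\sum_{d=0}^{h-1}H_d,\qquad H_d=\sum_{v\text{ internal at depth }d}\tilde\pi_ve_v.$$

At depth $d$ the $\tilde\pi_v$ sum to at most $2^d$. Moreover, $\tilde\pi_v\le4^dk_v/(\kappa\lambda)$. This is clear at the root, and for a child $j$ of $v$ it follows from
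$$\tilde\pi_j\le4^d\frac{k_v}{\kappa\lambda}\Big(2w_j+\frac2{k_v}\Big)\le4^d\,\frac{2(1+\lambda\pi_j)+2}{\lambda}\le4^{d+1}\frac{k_j}{\kappa\lambda}.$$

Condition on the representatives chosen by nodes of depth less than $d$, which fixes the $\tilde\pi_v$ in $H_d$. At a node $v$, only the strata with at least two children are random, and their squared weights sum to at most $2/k_v$. Bounding the variance gives $\mathbb Ee_v\le\kappa^{-1/2}$, so
$$\mathbb EH_d\le 2^d\kappa^{-1/2}\le a:=\sqrt{8^h/\kappa}.$$
Changing one representative of $v$ changes $H_d$ by at most $\tilde\pi_v$ times the weight of its stratum. The squares of these bounds sum to at most
$$\sum_v\tilde\pi_v^2\,\frac2{k_v}\le\frac{2\cdot8^d}{\kappa\lambda}.$$
McDiarmid's inequality gives $\Pr(H_d>2a)\le\exp(-a^2\kappa\lambda/8^d)\le e^{-\lambda}$. Thus, with probability at least $1-he^{-\lambda}$, the left side of (2) is at most $2ah\Lambda^h=\xi/(2\Lambda^h)$. ∎

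### Proof of Lemma 2

At every internal node,
$$\hat F_v-F_v-\sigma_v(\hat s_v-s_v)\le\Lambda\zeta. \tag{5}$$
Indeed, if $\hat s_v\le s_v$, then $\sigma_v=0$ and $\hat F_v\le F_v$. If $0<\hat s_v-s_v<\zeta$, then $\hat F_v-F_v\le\Lambda\zeta$. Otherwise $\sigma_v=\Lambda$ and the left side is nonpositive.

Since $\pi_vM_v\sigma_vs_v=\sum_j\pi_jM_jF_j$, the sum $\sum_v\pi_vM_v(F_v-\sigma_vs_v)$ telescopes to $\sigma_*F$. Internal nodes have $M_v\le\Lambda^{h-1}\sigma_*$, so (5) gives
$$\sum_v\pi_vM_v(\hat F_v-\sigma_v\hat s_v)\le\sigma_*(F+h\Lambda^h\zeta)=\sigma_*(F+\xi).$$
With $\Delta=\hat F-F$, we obtain
$$\sum_v\pi_vZ_v\le\Phi(\hat F+\xi)+\sigma_*(4\xi-\Delta).$$
If $\Delta\ge5\xi$, then $\sigma_*=1/\xi$ and the right side is at most $0$. Otherwise $\Phi(\hat F+\xi)\le\Phi(F+6\xi)$. In that case the second term is positive only when $\Delta<4\xi$, and then $\sigma_*\le e^{-\lambda}/\xi$ and $4\xi-\Delta\le5$. ∎

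### Proof of Lemma 3

Let $\mathbb E_v$ denote expectation under $\phi_x$ in state $\theta$, given that the signals agree with $\mathbf p^*$ on $A_v$. Put
$$b_v=\mathbb E_v[M_v],\qquad b_v^+=\mathbb E_v[M_v\sigma_v],\qquad \nu=\frac{\Lambda^h}{\kappa\zeta},\qquad \tau=2(h+2)\Lambda^h\nu.$$
Then $0\le b_v^+\le\Lambda b_v$ and $b_o=\mathbb E_o\sigma_*$. The choice of $\kappa$ ensures $h\nu\le1/2$ and $h\tau\le\xi$.

*Step 1: conditioning on one more node has little effect.* We claim that, for every node $v$ and every child $j$ of $v$,
$$\mathbb E_v\sigma_*\le2b_o,\qquad |b_j-b_v^+|\le\tau b_o. \tag{6}$$

If $j$ is a representative, then $A_j=A_v$, so $\mathbb E_j=\mathbb E_v$ and $b_j=b_v^+$.

Suppose that $j$ is not a representative. Then no panel of a node outside the subtree of $j$ contains a channel of that subtree. By the construction of $\phi_x$, given the signals on $A_v$, the signals in the subtree of $j$ are independent of all the others. We can thus couple a profile drawn under $\mathbb E_v$ with one drawn under $\mathbb E_j$ so that they differ only in that subtree.

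The two profiles have the same forecasts at $v$ and at all its ancestors. Since $w_j<1/k_v$, the values $s_{v'}$ at these nodes differ by at most $\Lambda^hw_j\le\Lambda^h/\kappa$. The values of $F$ differ by at most
$$\Lambda^h\pi_j\le\Lambda^h\frac{\pi_v}{k_v}\le\frac{\Lambda^h}{\kappa\lambda}.$$
Hence each $\sigma_{v'}$ on the path from $o$ to $v$ differs by at most $\Lambda\nu$, and $\ln\sigma_*$ differs by at most $\Lambda^h/(\kappa\xi)\le\nu$.

Now $M_j$ is $\sigma_*$ times at most $h$ such factors, each in $[0,\Lambda]$. Using $e^\nu-1\le2\nu$, the two values of $M_j$ differ by at most $(h+2)\Lambda^h\nu\,\sigma_*$, with $\sigma_*$ evaluated at the first profile. So, whether or not $j$ is a representative,
$$\mathbb E_j\sigma_*\le e^\nu\,\mathbb E_v\sigma_*,\qquad |b_j-b_v^+|\le(h+2)\Lambda^h\nu\,\mathbb E_v\sigma_*.$$
Iterating the first inequality from the root and using $e^{h\nu}\le2$ proves (6).

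*Step 2: telescoping.* A star as superscript denotes evaluation at $\mathbf p^*$. Under $\mathbb E_v$ the forecasts at $v$ equal $\hat F_v^*$ and $\hat s_v^*$, because $S_v\subseteq A_v$. Therefore
$$\sum_v\pi_vz_v(\mathbf p^*|_{A_v})=\Phi(\hat F^*+\xi)+b_o(3\xi-\hat F^*)+\sum_v\pi_v\big(b_v\hat F_v^*-b_v^+\hat s_v^*\big). \tag{7}$$

In the last sum, replace the forecasts by the true values. Nothing changes at leaves. At an internal node, $b_v(\hat F_v^*-F_v^*)$ and $b_v^+(\hat s_v^*-s_v^*)$ have the same sign, and each has absolute value at most $\Lambda b_v|\hat s_v^*-s_v^*|$. Their difference obeys the same bound. By (6), $\Lambda b_v\le2\Lambda^hb_o$ at internal nodes. By (2), the replacement therefore changes the sum by at most $\xi b_o$.

Let $v(j)$ be the parent of $j$. By (6), the new sum is
$$\sum_v\pi_v\big(b_vF_v^*-b_v^+s_v^*\big)=b_oF^*+\sum_{j\ne o}\pi_jF_j^*\big(b_j-b^+_{v(j)}\big)\ge b_o(F^*-h\tau)\ge b_o(F^*-\xi).$$
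Hence (7) is at least $\Phi(\hat F^*+\xi)+b_o(\xi+F^*-\hat F^*)$. Finally, (2) gives $|\hat F^*-F^*|\le\Lambda|\hat s_o^*-s_o^*|\le\xi/2$. So the first term is at least $\Phi(F^*)$, and the second is nonnegative. ∎

### Proof of Theorem 1

Draw the panels and build $X$. By linear programming, delete the coordinates that vanish on all of $X$, and find $x^\circ\in X$ that is positive on the remaining ones. Define
$$\langle x,y\rangle=\sum_{\theta,v}\mu_\theta\pi_v\sum_\omega x_{\theta,v}(\omega)\,y_{\theta,v}(\omega),\qquad \Psi(x)=\langle x,\ln x\rangle.$$
On $X$ we have $-(h+1)\ln N\le\Psi\le0$.

*Reduction to linear gains.* In round $i$ the algorithm plays $\phi^i=\phi_{x^i}$ for a positive point $x^i\in X$. Let $G^i_{\theta,v}(\omega)$ be the expectation of $Z_v$ in that round, given the past, the state $\theta$, and the signals $\omega$ on $A_v$. Given $\theta$, the response functions are independent of the signals. Hence $G^i_{\theta,v}(\omega)$ is the average of $z_v(\omega)$ over the response functions. Lemma 2 gives
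$$\mathbb E\langle x^i,G^i\rangle\le\mathbb E^i_{\phi^i}\Phi(F+6\xi)+5e^{-\lambda}/\xi.$$

On the other hand, $\langle x^\phi,G^i\rangle$ is the average of $\sum_v\pi_vz_v(\mathbf p^*|_{A_v})$ over the state, the response functions, and $\mathbf p^*$ drawn from $\phi$. These three objects are independent of the panels, since $\phi$ and nature's laws are fixed in advance. By Lemma 1, the panels are accurate for them except with probability $he^{-\lambda}$. The positivity condition of Lemma 3 holds, because no coordinate used by $x^\phi$ was deleted. Thus
$$\mathbb E\langle x^\phi,G^i\rangle\ge\mathbb E^i_\phi\Phi(F)-\big(1+(h+1)B\big)he^{-\lambda}.$$

It remains to bound $\mathbb E\sum_i\langle x^\phi-x^i,G^i\rangle$. Every block is a probability vector, so this equals $\mathbb E\sum_i\langle x^i-x^\phi,l^i\rangle$, where $l^i=B-G^i$ has entries in $[0,2B]$.

*Estimates.* With partial feedback, let $\theta^i$ and $\mathbf p^i$ be the realized state and signals, and set
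$$\hat l^i_{\theta,v}(\omega)=\frac{\mathbb I[\theta^i=\theta,\ \mathbf p^i|_{A_v}=\omega]}{\mu_\theta\,x^i_{\theta,v}(\omega)}\,(B-Z_v).$$
With full feedback, for each $(\theta,v,\omega)$ fix the signals on $A_v$ to $\omega$ and complete the remaining draws of $\phi_{x^i}$. Set $\hat l^i_{\theta,v}(\omega)=B-Z_v$, computed with the response functions supplied for $\theta$. In both cases $\hat l^i$ is nonnegative and has conditional mean $l^i$.

*Updates.* For a rate $\beta>0$, let $\bar x^i$ minimize $\beta\sum_{i'<i}\langle x,\hat l^{i'}\rangle+\Psi(x)$ over $X$. Since $\Psi$ is strongly convex, the ellipsoid method finds in polynomial time a point $x'\in X$ with $|x'-\bar x^i|\le x^\circ/T$ in every coordinate. We play
$$x^i=(1-1/T)\,x'+x^\circ/T.$$
Then $x^i$ is positive, $x^i\ge\bar x^i/2$, and each block of $x^i$ is within $3/T$ of that of $\bar x^i$ in $\ell_1$ norm. Replacing $x^i$ by $\bar x^i$ in the regret thus costs $O(1)$. So does rounding the scores to precision $1/T$.

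The standard bound for follow-the-regularized-leader (Lattimore and Szepesvári 2020, Theorem 28.5) is
$$\sum_i\langle\bar x^i-x^\phi,\hat l^i\rangle\le\frac{\Psi(x^\phi)-\min_X\Psi}{\beta}+\sum_i\Big(\langle\bar x^i-\bar x^{i+1},\hat l^i\rangle-\frac1\beta D_\Psi(\bar x^{i+1},\bar x^i)\Big),$$
where $D_\Psi$ is the Bregman divergence. For numbers $a>0$ and $a',l\ge0$, maximizing over $a'$ shows that
$$(a-a')\,l-\frac1\beta\Big(a'\ln\frac{a'}a-a'+a\Big)\le\frac a\beta\big(e^{-\beta l}-1+\beta l\big)\le\frac\beta2\,a\,l^2.$$
Applying this in each coordinate bounds the right side by
$$\frac{(h+1)\ln N}{\beta}+\frac\beta2\sum_i\big\langle\bar x^i,(\hat l^i)^2\big\rangle.$$

With full feedback, each summand is at most $4B^2(h+1)$. With partial feedback, its conditional expectation is at most
$$\sum_{\theta,v}\mu_\theta\pi_v\sum_\omega\bar x^i_{\theta,v}(\omega)\,\frac{4B^2}{\mu_\theta\,x^i_{\theta,v}(\omega)}\le8B^2(h+1)|\Theta|N.$$
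Optimizing $\beta$ gives the two bounds. The polytope has at most $|\Theta|N$ variables per node, so each round takes polynomial time. ∎

## B Omitted Proofs on "Persuading Unknown Voters in District-based Elections"

### Proof of Lemma 4

Run $\phi$ in the true state $\theta_1$. On a channel whose signal induces the posterior $p$, draw $\theta_2,\dots,\theta_q$ independently from $p$. Send, in place of the signal, the empirical distribution $\hat p$ of $\theta_1,\dots,\theta_q$. Given the original signal, these $q$ states are i.i.d. Hence $\theta_1$ has law $\hat p$ given $\hat p$, and the new scheme $\hat\phi$ is consistent.

Fix a voter and condition on the original signal of her channel. Her type is $t$ with probability $a_t=\sum_\theta p_\theta\ell(t|\theta)$, independently of $\theta_2,\dots,\theta_q$. Condition also on $t$, and put
$$m_t=\max_\theta\ell(t|\theta),\qquad V(\theta)=\ell(t|\theta)\big(u(t,\theta)+\epsilon\big).$$
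Then $V\ge-m_t$ and $\mathbb E_pV^2\le4m_ta_t$.

Suppose that she votes for $c_0$ under $\phi$, so that $\mathbb E_pV\ge\epsilon a_t$. By (1), her vote is lost only if $\sum_{k\ge2}V(\theta_k)<m_t$. If $(q-1)\epsilon a_t\ge2m_t$, this requires a deviation of at least $(q-1)\epsilon a_t/2$ from the mean. By Chebyshev's inequality, its probability is at most
$$\frac{16\,m_t}{(q-1)\epsilon^2a_t}.$$
If $(q-1)\epsilon a_t<2m_t$, this expression exceeds $1$, so it is again a valid bound. Multiply by $a_t$, sum over $t$, and use $\sum_tm_t\le L$. ∎

### Proof of Theorem 2

Apply Theorem 1 to the election tree with $h=2$, $\Lambda=2/\delta$, $\xi=1/8$, and $\Phi(y)=\mathbb I[y\ge7/8]$. Take $\mathcal Q=\mathcal Q_q$, and let the admissible schemes be the consistent ones. Under a consistent scheme, (1) determines the votes on a channel from its signal and the types, regardless of the scheme. This defines the response functions. Their realized values can be computed from the ballots, and the whole functions from a sample. By (3),
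$$\Phi(F+6\xi)=\mathbb I[F\ge1/8]\le\mathcal W_{\delta\delta}.$$

Let $\phi$ be any scheme, and let $\hat\phi$ be given by Lemma 4. In passing from $\phi$ to $\hat\phi$, monotonicity and the Lipschitz property show that $F$ drops by at most $\Lambda^2\sum_r\pi_r\mathbb I[\text{the vote of }r\text{ is lost}]$, where $\pi_r=1/(|D||R^d|)$ for $r\in R^d$. By (3) and Markov's inequality,
$$\mathbb E^i_{\hat\phi}\Phi(F)\ge\mathcal W^0(\phi,E^i)-\frac{128\,\Lambda^2L}{(q-1)\epsilon^2}. \tag{8}$$
Choose $q=O(L)$ so that the last term is at most $\eta/2$. Choose a constant $\lambda$ so that the term $O(Te^{-\lambda})$ of Theorem 1 is at most $\eta T/2$. Then $N=|\Theta|^{O(L)}$, and Theorem 1 with competitor $\hat\phi$ gives the result. ∎

### Proof of Theorem 3

We use the same tree, $\xi$, and $\Phi$. In each case we give a signal set of constant size for which any scheme can be replaced by an admissible one without losing any vote.

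(a) Let $q=\lceil|\Theta|/\epsilon\rceil$, and take the consistent schemes on $\mathcal Q_q$. For a posterior $p$, the polytope
$$\Big\{y:\ \lfloor qp_\theta\rfloor\le y_\theta\le\lceil qp_\theta\rceil\ \ \forall\theta,\quad \sum_\theta y_\theta=q\Big\}$$
contains $qp$ and has integral vertices. Thus $p=\sum_{\hat p}\alpha_{\hat p}\,\hat p$ is a convex combination of points $\hat p\in\mathcal Q_q$ with $\|\hat p-p\|_1\le\epsilon$. In state $\theta$, replace a signal inducing $p$ by $\hat p$ with probability $\alpha_{\hat p}\hat p_\theta/p_\theta$. The new scheme is consistent. Every expected net utility changes by at most $\epsilon$, so no vote is lost.

(b) Let $\mathcal Q=\{0,1\}^m$, where $p_k=1$ recommends $c_0$ to the $k$-th type in the voter's list. The admissible schemes are those with
$$(2p_k-1)\sum_\theta\mu_\theta\,\phi_r(\theta,p)\,u_r(k,\theta)\ge0\qquad\text{for all }r,p,k.$$
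A voter of type $k$ then has response function $Y_r(p)=p_k$. Any scheme becomes admissible, with the same votes, when each signal is replaced by the list of votes that it induces.

In both cases $N=e^{O(\lambda)}$. With full feedback, take $\lambda=\lceil\ln T\rceil$. Then $N=T^{O(1)}$ and the regret is $O(\sqrt{T\log T})$. With partial feedback, take $\lambda=\lceil c\ln T\rceil$, where $c\le1/4$ is small enough that $N\ln N=O(\sqrt T)$. The regret is then $O(T^{1-c}+\sqrt{|\Theta|}\,T^{3/4})$. ∎

### Proof of Theorem 4

The sender gives up a small fraction of the elections and uses them to make his signals more favorable. This pays for the slack. It also pays for a special signal $\star$ that persuades every type and is sprinkled at random to supply the margin. Set
$$\alpha=\eta/4,\qquad \epsilon=\alpha\rho^2/2,\qquad \beta=\alpha\rho^2/4,\qquad \delta_0=\eta\beta/96.$$

*The modified scheme.* Let $J$ be a random set of channels, independent of everything else. Each district is put in $J$, with all its channels, independently with probability $\beta$. Under private signaling, each voter is in addition put in $J$ independently with probability $\beta$. Thus $\beta_j:=\Pr(j\in J)\le2\beta$.

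Given a consistent scheme, let $\nu_j$ be the unconditional law of its signal on channel $j$. We modify the scheme as follows.

- With probability $1-\alpha$ the round is *regular*. The sender runs the scheme, but sends $\star$ on the channels in $J$.
- Otherwise, on each channel $j$, with probability $\rho a^j_\theta/\mu_\theta$ he sends either $\star$ or a fresh draw from $\nu_j$, each with probability $1/2$. With the remaining probability he sends a null signal.

On channel $j$, the joint probabilities of state and signal are
$$\Pr(\theta,p)=\nu_j(p)\Big((1-\alpha)(1-\beta_j)\,p_\theta+\frac{\alpha\rho}2a^j_\theta\Big),\qquad \Pr(\theta,\star)=(1-\alpha)\beta_j\mu_\theta+\frac{\alpha\rho}2a^j_\theta.$$
The posterior induced by $p$ does not depend on the underlying scheme, so neither does the vote of an exactly rational voter. She votes for $c_0$ whenever her expected net utility under $p$ is at least $-\epsilon$, since $-\epsilon+\alpha\rho^2/2=0$. She always does so after $\star$, since $-2\beta+\alpha\rho^2/2=0$.

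We run the algorithm of Theorem 1 on the regular rounds only, over the consistent schemes on $\mathcal Q_q$, with $\xi=1/8$ and $\Phi(y)=\mathbb I[y\ge7/8]$. The set of regular rounds can be drawn in advance. We treat $J$ as part of nature's draw: $Y_j\equiv1$ for $j\in J$, and otherwise $Y_j$ is given by the votes just described.

*Private signaling.* We use the functions
$$g_d(s)=\mathrm{clip}\Big(\frac{s|R^d|-K_d+1}{\delta_0^2|R^d|}\Big),\qquad g_o(s)=\mathrm{clip}\Big(\frac{s|D|-K_D+1}{\delta_0|D|}\Big),$$
with $\Lambda=\delta_0^{-2}$. Now $F>0$ implies $\mathcal W=1$. Conversely, take any votes with $\mathcal W=1$ and add the votes of $J$. We claim that $F=1$ with probability at least $1-\eta/4$.

Fix $K_D$ districts carried by $c_0$, and $K_d$ votes for $c_0$ in each of them. Consider one such district, of size $n$. If $\delta_0^2n\le1$, then $F_d=1$ already. Otherwise there are at least $n/3$ other voters in the district, and $F_d=1$ once $\delta_0^2n$ of them are individually put in $J$. Their number is binomial with mean at least $\beta n/3\ge2\delta_0^2n$. By Chebyshev's inequality, $\Pr(F_d<1)\le12/(\beta n)\le12\delta_0^2/\beta$.

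By Markov's inequality, except with probability $12\delta_0/\beta$, fewer than $\delta_0|D|$ of the fixed districts have $F_d<1$. If $\delta_0|D|\le1$, none of them does, and $F=1$. Otherwise there are at least $|D|/3$ other districts. By Chebyshev's inequality again, except with probability $12\delta_0/\beta$, at least $2\delta_0|D|$ of them lie entirely in $J$ and so have $F_d=1$. Then $\sum_dF_d\ge K_D+\delta_0|D|$ and $F=1$. The total failure probability is at most $24\delta_0/\beta=\eta/4$, which proves the claim.

Now let $\phi$ be any private scheme. As in (8), for a large enough constant $q$, replacing $\phi$ by $\hat\phi$ lowers $F$ by more than $1/8$ with probability at most $\eta/4$. Hence in every regular round
$$\mathbb E^i_{\hat\phi}\Phi(F)\ge\mathcal W^0(\phi,E^i)-\eta/2.$$
The other rounds cost at most $\eta T/4$ in expectation. A constant $\lambda$ makes the term $O(Te^{-\lambda})$ at most $\eta T/4$, and Theorem 1 gives the result.

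*Semi-public signaling.* Use the function $g_d$ of Section 4 and the function $g_o$ above, with $\Lambda=\max\{2/\delta,1/\delta_0\}$. Then $F>0$ implies $\mathcal W_\delta=1$. Every district carried under the exact rule has $F_d=1$, so the same argument applies. ∎

## C Omitted Proofs on "Limits of Efficient Persuasion"

### Proof of Proposition 1

There are constants $c>c'$ for which it is NP-hard to distinguish graphs having a cut with a fraction at least $c$ of the edges from graphs in which every cut has a fraction at most $c'$ (Håstad 2001).

Take a graph with $n\ge4$ vertices. Create one district with a voter for each vertex, and two equally likely states $A,B$. The four types have utility vectors $(1,1)$, $(-1,-1)$, and
$$t_A=\big(\tfrac12-2\epsilon_0,\,-\tfrac12-2\epsilon_0\big),\qquad t_B=\big(-\tfrac12-2\epsilon_0,\,\tfrac12-2\epsilon_0\big).$$
Nature picks a uniformly random ordered pair of adjacent vertices and gives them the types $t_A$ and $t_B$. Of the other voters, $\lceil n/2\rceil-2$ get type $(1,1)$ and the rest get type $(-1,-1)$. So $c_0$ wins exactly when both selected voters choose $c_0$.

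Even with slack $\epsilon_0$, no posterior persuades both $t_A$ and $t_B$. A signal profile thus defines two disjoint sets of vertices, and it wins with probability half the fraction of edges between them. In the second case, every scheme therefore wins with probability at most $c'/2$.

In the first case, the sender tells everybody the true state with probability $4\epsilon_0$. Otherwise he sends $A$ to a uniformly chosen side of the large cut and $B$ to the other side. Each message gives probability $1/2+2\epsilon_0$ to the state that it names, so it persuades the matching type with no slack. The scheme wins with probability at least $z=(1-4\epsilon_0)c/2$. For small $\epsilon_0$ we have $z-\epsilon_0\ge c'/2$.

For semi-public signaling, make every voter a district. Then semi-public schemes are private schemes, and $\mathcal W_\delta=\mathcal W$. ∎

### Proof of Theorem 5

Our reduction starts from a coloring problem, as does that of Dughmi and Xu (2017). We need a version of the construction of Feige and Kilian (1998) with bounded degree and nearly linear size.

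**Lemma 5.** *For every $\alpha>0$ there are constants $k,\Delta\ge1$ and a polynomial-time map from 3SAT formulas of size $s$ to graphs with $n\le s\,\mathrm{polylog}(s)$ vertices and maximum degree at most $\Delta$, with the following properties. If the formula is satisfiable, there is a random independent set that contains each vertex with probability exactly $1/k$. Otherwise, every independent set has at most $\alpha n/k$ vertices.*

*Proof.* We use two known results.

First, combine the nearly linear PCP of Dinur (2007) with the linear-size reduction to bounded-degree 3-coloring of Bogdanov, Obata, and Trevisan (2002). This gives a graph $H$ of bounded degree and size $s\,\mathrm{polylog}(s)$. If the formula is satisfiable, $H$ is 3-colorable. Otherwise, every 3-coloring leaves at least a fraction $c_1$ of the edges monochromatic, where $c_1>0$ is a constant.

Second, take a constant-degree regular expander whose vertices are the edges of $H$ and whose nontrivial normalized eigenvalues are at most $c_1/2$ in absolute value. For any sets $B_1,\dots,B_m$ of density at most $1-c_1$, a random walk $(e_1,\dots,e_m)$ has $e_i\in B_i$ for all $i$ with probability at most $(1-c_1/2)^{m-1}$ (Hoory, Linial, and Wigderson 2006, Theorem 3.11). Fix $m$ so that this is at most $\alpha$, and let $k=6^m$.

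A vertex of the new graph is a walk $(e_1,\dots,e_m)$ together with a proper 3-coloring of the two endpoints of each $e_i$, chosen separately for each $i$. There are $k$ vertices per walk. Two vertices are adjacent if, for some $i$, their $i$-th colorings disagree on a vertex of $H$. The degree is bounded, and the size is linear in that of $H$.

Suppose that $H$ has a proper 3-coloring. Apply $m$ independent uniform permutations of the colors to obtain $m$ colorings. The vertices that agree with the $i$-th coloring in position $i$, for all $i$, form an independent set. It contains each vertex with probability $6^{-m}$.

Conversely, an independent set has at most one vertex per walk. For each $i$, the $i$-th colorings of its members extend to a common coloring of $H$. Let $B_i$ be the set of edges that this coloring colors properly. All walks in the independent set have $e_i\in B_i$ for every $i$. If the formula is unsatisfiable, this holds for at most a fraction $\alpha$ of the $n/k$ walks. ∎

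*The electorate.* Let $\alpha=\gamma/160$, and let $V$ be the vertex set of the graph given by Lemma 5. The states are $V\cup\{*\}$, with $\mu_*=\alpha$ and $\mu_v=(1-\alpha)/n$. The districts are arbitrary, and all voters share one type in $V$. The proof uses only the marginal law of each type, so conditionally independent types would do as well.

In state $*$ the type is uniform on $V$. In state $v$ it equals each neighbor of $v$ with probability $\alpha/\Delta$, and it equals $v$ with the remaining probability, which is at least $1-\alpha$.

Let $c_2=\alpha^2/(2\Delta)$. We choose the utilities of type $v$ so that
$$\mu_\theta\,\ell(v|\theta)\,u(v,\theta)=\frac{c_2}n\cdot\begin{cases}1&\theta=*,\\-1/k&\theta=v,\\-1/\alpha&\theta\text{ adjacent to }v.\end{cases}$$
The other states are impossible for this type. The three utilities are
$$\frac{c_2}\alpha,\qquad-\frac{c_2}{k(1-\alpha)\ell(v|v)},\qquad-\frac1{2(1-\alpha)},$$
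and their absolute values lie in $[c_2/k,1]$. Set $\epsilon=c_2/(2k)$.

Weight each voter $r\in R^d$ by $\pi_r=1/(|D||R^d|)$. A defeat under $\mathcal W$ requires votes of total weight at least $1/4$ for $c_1$. A victory under $\mathcal W_{\delta\delta}$ with $\delta=1/2$ requires votes of total weight at least $1/16$ for $c_0$.

*Satisfiable formulas.* Let $P$ be the law of the random independent set. The public signal is an independent set $I$. It is sent with probability $P(I)$ in state $*$, and with probability $kP(I)\,\mathbb I[v\in I]$ in state $v$. After signal $I$, a type $v\in I$ has expected net utility proportional to $P(I)-kP(I)/k=0$, so she votes for $c_0$. Thus a voter chooses $c_0$ whenever her type equals the state, which has probability at least $1-2\alpha$. By Markov's inequality, $\mathcal W^0\ge1-8\alpha\ge1-\gamma$.

*Unsatisfiable formulas.* Fix a private scheme, a voter, and one of her signals. Let $f(\theta)$ be the probability of that signal in state $\theta$. We have $u+\epsilon\le2u$ for the positive utility and $u+\epsilon\le u/2$ for the negative ones. So if type $v$ votes for $c_0$ with slack $\epsilon$, then
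$$\frac{f(v)}k+\frac1\alpha\sum_{v'\text{ adjacent to }v}f(v')\le4f(*).$$
Hence $f(v)\le4kf(*)$, and $f(v')\le4\alpha f(*)$ for every neighbor $v'$ of $v$. It follows that the persuaded types with $f(v)>4\alpha f(*)$ form an independent set. Therefore
$$\sum_{v\text{ persuaded}}f(v)\le n\cdot4\alpha f(*)+\frac{\alpha n}k\cdot4kf(*)=8\alpha n\,f(*).$$
Sum over the voter's signals and use $\mu_v\le1/n$. The probability that her type equals the state and she votes for $c_0$ is at most $8\alpha$. So she votes for $c_0$ with probability at most $10\alpha$. By Markov's inequality, $\mathcal W^\epsilon_{\delta\delta}\le160\alpha=\gamma$.

This proves NP-hardness. Finally, $L\le n$ and $|\Theta|=n+1$, with $n\le s\,\mathrm{polylog}(s)$. For $c\in(0,1)$, distinguishing the two cases in time $|\Theta|^{O(L^{1-c})}$ times a polynomial would decide 3SAT in time $2^{O(s^{1-c/2})}$, contradicting SH. ∎
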